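\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\HSP}{\mathrm{HSP}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\ew}{\varnothing}
\newcounter{dots}
\newcommand{\newdot}{\medskip\stepcounter{dots}\noindent{\bf\thedots.~}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Universal Varieties Have No Effective Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the problem of characterizing the algebraically universal varieties has no effective solution, even for varieties generated by one finite algebra. Universality of such a variety is $\Sigma^1_1$-hard, and it remains undecidable for finite Mal'cev algebras. The proof uses automorphisms to enforce conditions that identities cannot express, together with the fact that affine algebras carry no order.
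\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A variety of algebras is \emph{(algebraically) universal} if the category $\Gra$ of all directed graphs and their homomorphisms embeds fully in it. It is \emph{finite-to-finite universal} if the embedding can be chosen to send finite graphs to finite algebras. Deciding which varieties are universal is a classical problem of the representation theory of categories \cite{PT}. Complete answers are known for particular kinds of algebras, notably for semigroups \cite{KS84} and bounded lattices \cite{GKS}, and special attention has been given to the varieties $\HSP(\mathbf A)$ generated by one finite algebra \cite{DGP,KS05}. To our knowledge it has remained open whether universality of $\HSP(\mathbf A)$ can be read off the tables of $\mathbf A$.

The purpose of this note is to show that it cannot. Throughout, algebras are non-empty and have finitely many basic operations. A \emph{Mal'cev algebra} is an algebra with a term $m$ satisfying $m(x,y,y)=x=m(y,y,x)$.

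\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item The set of finite algebras that generate a universal variety is $\Sigma^1_1$-hard. In particular, it is not arithmetical.
\item No algorithm accepts every finite Mal'cev algebra that generates a finite-to-finite universal variety and rejects every finite Mal'cev algebra that generates a non-universal variety.
\end{enumerate}
\end{theorem}

Thus both forms of universality are undecidable, already for finitely generated congruence permutable varieties.

We derive Theorem~\ref{thm:main} from an exact criterion for a special family of finite algebras. A \emph{presentation} $P$ consists of generators $x_1,\dots,x_n$, with $n\ge2$, and of finitely many relations in the free associative unital $\F$-algebra on them. A \emph{$P$-module} is an $\F$-vector space with operators $x_1,\dots,x_n$ satisfying the relations. Call it \emph{admissible} if every vector is killed by a power of $x_1$, and $x_2$ is not the zero operator. Let $\Delta$ be the simplicial category, and let $O=\{1,c_0,c_1\}$ be the monoid of order preserving self-maps of $\{0,1\}$, where $c_i$ is constant with value $i$.

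\begin{theorem}
\label{thm:crit}
From a presentation $P$ one can compute a finite algebra $\mathbf A_P$ for which the following five statements are equivalent:
\begin{enumerate}
\item $\HSP(\mathbf A_P)$ is universal.
\item $\Delta$ embeds fully in $\HSP(\mathbf A_P)$.
\item Every monoid is the endomorphism monoid of an algebra in $\HSP(\mathbf A_P)$.
\item $O$ is the endomorphism monoid of an algebra in $\HSP(\mathbf A_P)$.
\item There is an admissible $P$-module.
\end{enumerate}
They remain equivalent if ``universal'' is replaced by ``finite-to-finite universal'' and the algebras, monoids and modules in {\rm(2)--(5)} are required to be finite.
\end{theorem}

Section~\ref{sec:prel} reviews earlier work and states the results we quote. Section~\ref{sec:proof} constructs $\mathbf A_P$ and proves both theorems. In Section~\ref{sec:comments} we compare them with the known characterizations and list the cases that stay open.

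\section{Preliminaries}
\label{sec:prel}

We begin with representations. By the work of Hedrl\'in and Pultr, every category of algebras embeds fully in $\Gra$, every monoid is the endomorphism monoid of a graph, and every finite monoid is that of a finite graph; see \cite{HP,PT}. Our graphs may have loops, so $\Delta$ is the full subcategory of $\Gra$ formed by the non-empty finite reflexive linear orders.

Koubek and Sichler \cite{KS84} proved that a variety of semigroups is universal exactly when it contains all commutative semigroups and fails the identity $x^ny^n=(xy)^n$ for every $n>1$. Goral\v c\'ik, Koubek and Sichler \cite{GKS} proved that a variety of bounded lattices is universal exactly when it contains a non-trivial lattice without a prime ideal. In the opposite direction, McKenzie \cite{McK} showed that the residual bound and the finite basis property of $\HSP(\mathbf A)$ are not computable from $\mathbf A$. We do not use his construction.

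Three earlier ideas enter our proof. Ne\v set\v ril and Ossona de Mendez \cite{NO} showed that a full copy of $\Delta$ among finite graphs yields a definable order, which the stability of nowhere dense classes \cite{AA} forbids; Eleftheriadis \cite{El} extended this to infinite relational structures. Lemma~\ref{lem:deg} is their argument, with affine algebras in the place of sparse graphs. Neeman, Ranicki and Schofield \cite{NRS} showed that every finitely presented algebra is, up to Morita equivalence, obtained from a finite dimensional one by inverting arrows. We encode $P$ in a similar way, but the inversion is forced by the absence of automorphisms. That rigidity can enforce conditions which the axioms do not express goes back, for first-order theories, to Shelah \cite{Sh}.

It is convenient to use algebras with several sorts, all non-empty. Such an algebra $\mathbf B$, with sorts $B_1,\dots,B_r$, gives an ordinary algebra $\mathbf B^\flat$ on $B_1\times\dots\times B_r$. One operation of $\mathbf B^\flat$ is the diagonal $(b^1,\dots,b^r)\mapsto(b^1_1,\dots,b^r_r)$. For each operation $f$ of $\mathbf B$ with $k$ arguments and values in $B_i$, there is also an operation sending $(b^0,\dots,b^k)$ to $b^0$ with its $i$-th coordinate replaced by the value of $f$ on the appropriate coordinates of $b^1,\dots,b^k$. Subsets, equivalence relations and maps that are compatible with the diagonal split as products over the sorts. This gives the following standard fact (see \cite{Barr}): the functor $\mathbf B\mapsto\mathbf B^\flat$ is full and faithful, it preserves products, and it maps a many-sorted variety onto a variety, up to isomorphism. Moreover, if each sort has a Mal'cev term, the diagonal assembles these terms into a Mal'cev term of $\mathbf B^\flat$.

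Finally we recall two facts from computability. A \emph{counter machine} has finitely many states, an initial state $q_0$, two counters with values in $\mathbb N$, and finitely many transitions. A transition leaves one state, enters one state, and increments, decrements or zero-tests one counter. A decrement is enabled only if that counter is positive, and a zero-test only if it is zero. A \emph{recurring run} is an infinite sequence of successively enabled transitions that starts from $q_0$ with both counters zero and enters $q_0$ infinitely often.

\begin{theorem}[Alur and Henzinger \cite{AH}]
\label{thm:AH}
The set of counter machines with a recurring run is $\Sigma^1_1$-hard.
\end{theorem}

The machines of \cite{AH} have conditional jumps. The non-zero branch of a jump is simulated by a decrement followed by an increment.

\begin{theorem}[Gurevich \cite{Gur}; Gurevich and Lewis \cite{GL}]
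\label{thm:Gur}
Consider implications $u_1=v_1\wedge\dots\wedge u_r=v_r\rightarrow u=v$ between semigroup words. No recursive set contains all implications that fail in some finite semigroup and none of those that hold in all semigroups.
\end{theorem}

\section{Reduction}
\label{sec:proof}

Fix a presentation $P$. Write each relation as $\sum_{w\in\rho}w=0$, where $\rho$ is a finite set of words in $x_1,\dots,x_n$. Let $L\ge1$ bound the lengths of these words, and let $\Omega$ be the set of all words of length at most $L$, including the empty word $\ew$. We define a many-sorted variety $\mathcal K_P$ by four groups of sorts, operations and identities. All vector spaces are over $\F$.

\smallskip
\noindent{\bf(a)} The sorts $Z,U,W,V,E$ are vector spaces, and $Z$ is also a Boolean ring with unit $1$. There are constants $u_0\in U$ and $e_w\in E$ ($w\in\Omega$), and linear maps
\[
j:Z\to V,\quad q:V\to U,\quad a_0,\dots,a_n:U\to W,\quad \varphi:W\to Z,\quad p_w:E\to V\ \ (w\in\Omega).
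\]
Put $\tau=j(1)$ and $\ell=a_0q$. We require
\begin{gather}
qj=0,\qquad \varphi(a_2u_0)=1,\qquad p_we_w=\tau,\qquad p_we_{w'}=0\quad(w\ne w'),\label{eq:const}\\
a_0qp_{x_iw}=a_iqp_w\quad(x_iw\in\Omega),\qquad \sum_{w\in\rho}qp_w=0\quad\text{for each relation $\rho$}.\label{eq:rel}
\end{gather}

\noindent{\bf(b)} The sort $S$ is an affine space over $Z$. That is, we have an action $s+z$ of the additive group of $Z$ and a difference $s'-s\in Z$, with $s+(s'-s)=s'$ and $(s+z)-s=z$. Likewise $T$ is an affine space over $U$. There are maps $\gamma:S\to V$ and $\delta:T\to W$ with
\[
\gamma(s+z)=\gamma(s)+j(z),\qquad q\gamma(s)=u_0,\qquad \delta(t+u)=\delta(t)+a_0u.
\]

\noindent{\bf(c)} The sorts $X$ and $D$ are the vertices and the arcs of a labelled graph. Each has a map $\sigma$ with $\sigma^2=\mathrm{id}$, and $\sigma$ commutes with two maps $\src,\tgt:D\to X$. There are $\sigma$-invariant \emph{labels} $|\xi|\in W\times W$ for $\xi\in X$ and $|d|\in W\times U$ for $d\in D$, each given by a pair of operations. If $|d|=(y,u)$, then
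\[
|\src(d)|=(y,a_0u),\qquad |\tgt(d)|=(y,a_1u).
\]
Two binary operations provide a vertex $\langle y,y'\rangle$ with label $(y,y')$ and an arc $[y,u]$ with label $(y,u)$. Both are fixed by $\sigma$, and
\[
\src[y,u]=\langle y,a_0u\rangle,\qquad \tgt[y,u]=\langle y,a_1u\rangle.
\]
There is an operation $o:W\times Z\to X$ with $|o(y,z)|=(y,0)$ and $o(y,0)=\langle y,0\rangle$. There is also an operation $\iota:E\times Z\to X$ which, with $y=\ell p_\ew e$, satisfies
\begin{gather*}
|\iota(e,z)|=(y,y),\qquad \iota(e,0)=\langle y,y\rangle,\\
\iota(e+e_\ew,z)=\sigma\iota(e,z),\qquad \iota(e+e_w,z)=\iota(e,z)\quad(w\neq\ew).
\end{gather*}

\noindent{\bf(d)} The sorts $C,C',R$ are vector spaces. Each has a multiplication by elements of $Z$ such that $0\cdot c=0$ and $1\cdot c=c$. There are a bilinear map $\otimes:C\times C\to C'$ and linear maps $\nu:C\to C'$, $\varepsilon:C\to Z$ and $\kappa:R\to C'$.

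\smallskip
This is a finite list of identities, computable from $P$. The idea is that $x_i$ should act as $a_0^{-1}a_i$ on $q(V)$. Groups (b) and (c) create an automorphism unless this gives an admissible module, and group (d) stores an arbitrary graph.

Call a member of $\mathcal K_P$ \emph{degenerate} if $0=1$ in $Z$. Call it \emph{small} if each of its sorts has at most $\mu=2^{(2n+3)|\Omega|}$ elements. Theorem~\ref{thm:crit} rests on the next three lemmas.

\begin{lemma}
\label{lem:rigid}
If a non-degenerate $\mathbf B\in\mathcal K_P$ has no automorphism other than the identity, then there is an admissible $P$-module. It is finite if $\mathbf B$ is finite.
\end{lemma}

\begin{proof}
If $j(z)=0$, then translating $S$ by $z$ and fixing all other sorts is an automorphism of $\mathbf B$. As $S$ is non-empty, $z=0$. So $j$ is injective and $\tau\ne0$. The same argument, applied to $T$, shows that $a_0$ is injective.

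Define subspaces of $W$ by $N_0=0$ and $N_{r+1}=a_0(a_1^{-1}(N_r))$. They form an increasing chain; let $N$ be its union. Since $a_0$ is injective, every $u\in U$ satisfies
\begin{equation}
\label{eq:N}
a_0u\in N_{r+1}\iff a_1u\in N_r,\qquad\text{and hence}\qquad a_0u\in N\iff a_1u\in N.
\end{equation}
Let $K=N\cap\ell p_\ew(E)$. We claim that $\ell(V)\subseteq K$.

Suppose not, and choose a linear form $\lambda:W\to\F$ that vanishes on $K$ but not on $\ell(V)$. Define $\alpha$ to be the identity on $Z,U,W,T,C,C',R$, and put
\[
\alpha(v)=v+\lambda(\ell v)\,\tau,\qquad
\alpha(e)=e+\sum_{w\in\Omega}\lambda(\ell p_we)\,e_w,\qquad
\alpha(s)=s+\lambda(a_0u_0)\,1
\]
on $V$, $E$ and $S$. For $\xi\in X$ with label $(y,y')$ and $d\in D$ with label $(y,u)$ put
\[
\alpha(\xi)=\begin{cases}\xi&\text{if }y'\in N,\\ \sigma^{\lambda(y)}\xi&\text{otherwise,}\end{cases}
\qquad
\alpha(d)=\begin{cases}d&\text{if }a_0u\in N,\\ \sigma^{\lambda(y)}d&\text{otherwise.}\end{cases}
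\]
We check that $\alpha$ commutes with the operations involving $V,E,S,X$ or $D$.

The map $\alpha$ is linear on $V$ and $E$. As $qj=0$, it fixes $j(Z)$ and the constants $e_w$, and $q\alpha=q$. By \eqref{eq:const},
\[
p_w\alpha(e)=p_we+\lambda(\ell p_we)\tau=\alpha(p_we).
\]
On $S$ it is a translation, and $\gamma\alpha(s)=\gamma(s)+\lambda(a_0u_0)\tau=\alpha\gamma(s)$, because $\ell\gamma(s)=a_0u_0$.

On $X$ and $D$ it preserves labels and commutes with $\sigma$. It commutes with $\src$ by definition, and with $\tgt$ by \eqref{eq:N}. It fixes $\langle y,y'\rangle$ and $[y,u]$ because $\sigma$ does, and it fixes $o(y,z)$ because $0\in N$. Finally, let $y=\ell p_\ew e$. Then $\iota(\alpha(e),z)=\sigma^{\lambda(y)}\iota(e,z)$. If $y\notin N$, this is $\alpha(\iota(e,z))$ by definition. If $y\in N$, then $y\in K$, so $\lambda(y)=0$ and both elements equal $\iota(e,z)$.

Thus $\alpha$ is an endomorphism. Since it preserves labels and $q\alpha=q$, we have $\alpha^2=\mathrm{id}$. As $\tau\neq0$, it moves some element of $V$. This contradiction proves the claim.

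Now let $M=q(V)$. By the claim and the injectivity of $a_0$, each $m\in M$ has the form $qp_\ew e$ for some $e\in E$. Then $a_im=a_0qp_{x_i}e\in a_0(M)$ by \eqref{eq:rel}. So $x_i=a_0^{-1}a_i$ is a well defined linear operator on $M$. Induction on the length of $w$ gives $wm=qp_we$ for all $w\in\Omega$, so $M$ is a $P$-module by \eqref{eq:rel}.

For $m\in M$, the claim gives $a_0m\in N_r$ for some $r$. Applying \eqref{eq:N} repeatedly, we get $a_0x_1^rm\in N_0$, so $x_1^rm=0$. Lastly, $u_0=q\gamma(s)$ lies in $M$, and $x_2u_0\ne0$ because $\varphi(a_0x_2u_0)=\varphi(a_2u_0)=1\neq0$.
\end{proof}

\begin{lemma}
\label{lem:deg}
If $\mathbf B\in\mathcal K_P$ is degenerate, then $\End(\mathbf B)$ is not isomorphic to $O$.
\end{lemma}

\begin{proof}
The sorts $Z,C,C',R$ are singletons. Call the reduct of $\mathbf B$ to the sorts and operations in (a) and (b) its \emph{affine part}. All operations of the affine part commute with $x-y+z$. Hence the pointwise combination $h_1-h_2+h_3$ of three of its endomorphisms is again an endomorphism.

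Every endomorphism $h$ of the affine part extends to an endomorphism $h^\circ$ of $\mathbf B$. Namely, send a vertex with label $(y,y')$ to $\langle hy,hy'\rangle$, and an arc with label $(y,u)$ to $[hy,hu]$. By the identities in (c), this commutes with labels, with $\sigma$, $\src$, $\tgt$, and with both kinds of brackets. It also commutes with $\iota$ and $o$, since $Z=\{0\}$ and so these operations take the values $\langle y,y\rangle$ and $\langle y,0\rangle$.

Assume $\End(\mathbf B)=O$. The endomorphism $\mathrm{id}^\circ$ commutes with every endomorphism $f$ of $\mathbf B$: both composites send a vertex with label $(y,y')$ to $\langle fy,fy'\rangle$, and similarly for arcs. The centre of $O$ is $\{1\}$, so $\mathrm{id}^\circ$ is the identity. Therefore $\mathbf B$ is generated by its affine part, and endomorphisms that agree there are equal.

In $O$, the pairs $(hc_0,hc_1)$ with $h\in O$ are exactly the pairs $(c_i,c_{i'})$ with $i\le i'$. In other words, the monoid orders $c_0$ before $c_1$. But consider $h=(c_0-1+c_1)^\circ$. On the affine part,
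\[
hc_0=c_0-c_0+c_1=c_1,\qquad hc_1=c_0-c_1+c_1=c_0.
\]
So $h$ reverses this order, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:embed}
If $M$ is an admissible $P$-module, then there is a full embedding $G\mapsto\mathbf B(G)$ of $\Gra$ in $\mathcal K_P$ such that every $\mathbf B(G)$ is a subdirect product of small members of $\mathcal K_P$. If $M$ and $G$ are finite, so is $\mathbf B(G)$.
\end{lemma}

\begin{proof}
Choose $m_0\in M$ with $x_2m_0\neq0$. Passing to a submodule, we may assume that $m_0$ generates $M$. Choose a linear form $\varphi$ on $M$ with $\varphi(x_2m_0)=1$. The first three groups of sorts of $\mathbf B(G)$ do not depend on $G$:
\begin{gather*}
Z=S=\F,\qquad U=W=T=M,\qquad V=M\times\F,\qquad E=M\times\F^{\Omega},\\
X=D=M\times M\times\{0,1,*\}.
\end{gather*}
The spaces $S$ and $T$ have the obvious affine structures. Let $u_0=m_0$, let $a_0$ and $\delta$ be the identity, and let $a_i=x_i$ for $i\ge1$. Let $e_w$ be the vector of $E$ whose only non-zero coordinate has index $w$. Put
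\[
j(z)=(0,z),\quad q(m,z)=m,\quad p_w(m,\mathbf t)=(wm,t_w),\quad \gamma(s)=(m_0,s).
\]
On $X$ and $D$, the label consists of the first two coordinates. The map $\sigma$ acts on the third coordinate, exchanging $0$ and $1$ and fixing $*$. Put
\begin{gather*}
\src(y,u,t)=(y,u,t),\quad \tgt(y,u,t)=(y,x_1u,t),\quad \langle y,u\rangle=[y,u]=(y,u,*),\\
\iota((m,\mathbf t),1)=(m,m,t_\ew),\qquad o(y,1)=(y,0,0).
\end{gather*}
The values of $\iota$ and $o$ at $z=0$ are prescribed by (c).

Let $C$ be the vector space with the vertices of $G$ as a basis, and let $C'=C\otimes C$. For a vertex $v$ put $\nu(v)=v\otimes v$ and $\varepsilon(v)=1$. Let $R$ be spanned by the tensors $v\otimes v'$ such that $(v,v')$ is an arc of $G$, and let $\kappa$ be the inclusion. All identities of $\mathcal K_P$ hold by inspection.

A homomorphism $G\to H$ induces linear maps on $C,C',R$. Together with the identity on the other sorts, they form a homomorphism $\mathbf B(G)\to\mathbf B(H)$. This defines a faithful functor.

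To see that it is full, let $h:\mathbf B(G)\to\mathbf B(H)$ be a homomorphism. It fixes $Z$. Since $a_0$ and $\delta$ are the identity, $h$ acts on $U$, $W$ and $T$ by one and the same linear map. This map commutes with the $x_i$ and fixes $m_0$, so it is the identity. Hence $h$ preserves labels, and it acts in the same way on $X$ and on $D$, because of $\src$. It fixes the three vertices with label $(y,0)$, which are $o(y,0)$, $o(y,1)$ and $\sigma o(y,1)$. If it fixes $(y,x_1u,t)$, then it fixes $(y,u,t)$, because of $\tgt$. Every $u$ is killed by a power of $x_1$, so $h$ fixes $X$ and $D$ pointwise.

For $e=(m,\mathbf t)\in E$, the vertex $\iota(e,1)$ determines $p_\ew e=(m,t_\ew)$. So $h$ fixes $p_\ew(E)=V$ pointwise. It then fixes $E$ and $S$, since the maps $p_w$ separate the points of $E$ and $\gamma$ is injective.

In $C$, the equation $\nu(c)=c\otimes c$ says that $c$ has at most one non-zero coordinate. Thus the vertices are exactly its solutions with $\varepsilon(c)=1$, and $h$ maps vertices to vertices. On $C'$ we have $h(v\otimes v')=h(v)\otimes h(v')$. As $h$ commutes with $\kappa$, it maps arcs to arcs. Hence $h$ is induced by a homomorphism $G\to H$.

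It remains to find small quotients. Take a linear form $\psi$ on $M$ and a map $\chi$ from the vertices of $G$ to $\{1,2,3\}$, with linear extension $\chi:C\to\F^3$. Define an equivalence $\sim$ on each sort as follows.
\begin{itemize}
\item On $Z$ and $S$ it is equality.
\item On $W$ it is the kernel of $(\varphi,\psi)$.
\item On $U$ and $T$, let $u\sim u'$ if $a_iu\sim a_iu'$ in $W$ for all $0\le i\le n$.
\item On $V$, let $(m,z)\sim(m',z')$ if $m\sim m'$ in $U$ and $z=z'$.
\item On $E$, let $e\sim e'$ if $p_we\sim p_we'$ for all $w\in\Omega$.
\item On $X$ and $D$, two elements are equivalent if their labels are coordinatewise equivalent and their third coordinates are equal.
\item On $C$, $C'$ and $R$ it is the kernel of $\chi$, $\chi\otimes\chi$ and $(\chi\otimes\chi)\kappa$, respectively.
\end{itemize}
The formulas defining the operations show that $\sim$ is a congruence. It has at most $4$ classes on $W$, at most $2^{2n+3}$ on each of $U,T,V$, and at most $\mu$ on $E$. It has at most $2^{2n+6}$ classes on $X$ and $D$, and at most $2^9$ on $C,C',R$. As $|\Omega|\geq3$, the quotient is small.

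These congruences separate points. For the sorts in (a)--(c), linear forms separate the points of $M$. For those in (d), a suitable $\chi$ puts any one or two given vertices alone in their fibres, and so detects any given coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
List the members of $\mathcal K_P$ whose sorts are subsets of $\{1,\dots,\mu\}$. Let $\mathbf A$ be their product, and put $\mathbf A_P=\mathbf A^\flat$. This algebra is computable from $P$. Every algebra in $\HSP(\mathbf A_P)$ is isomorphic to $\mathbf B^\flat$ for some $\mathbf B\in\mathcal K_P$, and $\HSP(\mathbf A_P)$ contains $\mathbf B^\flat$ for every small $\mathbf B$.

By Lemma~\ref{lem:embed}, (5) implies (1). By the facts recalled in Section~\ref{sec:prel}, (1) implies (2) and (3), and each of these implies (4). Assume (4), and let $\mathbf B\in\mathcal K_P$ satisfy $\End(\mathbf B)\cong O$. By Lemma~\ref{lem:deg}, $\mathbf B$ is not degenerate. The only invertible element of $O$ is $1$, so Lemma~\ref{lem:rigid} gives (5). Each of these steps also holds in the finite version.
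\end{proof}

The sorts $X$ and $D$ are the only ones without a Mal'cev term. They can be dropped when local nilpotence is automatic.

\begin{lemma}
\label{lem:malcev}
If $x_1=0$ is one of the relations of $P$, then Theorem~\ref{thm:crit} holds with a Mal'cev algebra $\mathbf A'_P$, computable from $P$, in place of $\mathbf A_P$.
\end{lemma}

\begin{proof}
Remove from $\mathcal K_P$ the group (c), the constant $e_\ew$, and the identities that mention them. Define $\mathbf A'_P$ from the resulting variety as before. Every remaining sort has the Mal'cev term $x+(z-y)$, so $\mathbf A'_P$ is a Mal'cev algebra. The three lemmas need only the following changes.

In Lemma~\ref{lem:rigid}, take $K=\ell p_\ew(E)$ and omit $w=\ew$ from the sum defining $\alpha(e)$. Since $\lambda(\ell p_\ew e)=0$, we still have $p_w\alpha=\alpha p_w$ for all $w\in\Omega$. The operator $x_1$ vanishes on the resulting module by the relation $x_1=0$.

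In Lemma~\ref{lem:deg} there are no vertices or arcs to which $h$ must be extended.

In Lemma~\ref{lem:embed}, restrict $E$ to the vectors with $t_\ew=0$. A homomorphism $h$ fixes $U$ as before. It maps $p_\ew(E)=M\times\{0\}$ into itself and commutes with $q$, so it fixes this subspace pointwise. It also fixes $\tau$, hence all of $V$. The rest of the proof is unchanged.
\end{proof}

Our last lemma shows that admissibility is hard to recognize.

\begin{lemma}
\label{lem:machine}
From a counter machine one can compute a presentation that has an admissible module if and only if the machine has a recurring run.
\end{lemma}

\begin{proof}
The generators are $x_1,x_2,I_1,I_2,J_1,J_2,r,b$, and $h_t$ for each transition $t$. Let $k_t$ stand for $I_i$, $J_i$ or $1-I_iJ_i$, according as $t$ increments, decrements or zero-tests counter $i$. Put $s_t=k_th_t$ and $s=\sum_ts_t$. The relations are the following.
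\begin{enumerate}
\item[(i)] $J_iI_i=1$. Each of $I_1,J_1$ commutes with each of $I_2,J_2$, and every $h_t$ commutes with all four.
\item[(ii)] $h_{t'}h_t=0$ unless $t'$ leaves the state that $t$ enters, and $h_tx_2=0$ unless $t$ leaves $q_0$. Also $J_1x_2=J_2x_2=0$.
\item[(iii)] $rx_2=x_2$, $\ rs_tr=s_tr$ for all $t$, and $bsr=r$.
\item[(iv)] $x_1$ is the sum of the $s_t$ over the transitions $t$ that do not enter $q_0$.
\end{enumerate}

Let $t_1,t_2,\dots$ be a recurring run, with counter values $(y_i,z_i)$ after $i$ steps. Take the vector space with basis $\mathbb N^3$, and put $v_i=(y_i,z_i,i)$. Let $I_1$ and $I_2$ raise the first and the second coordinate by one. Let $J_1$ and $J_2$ lower them by one, killing a basis vector when that coordinate is zero. Let $h_t$ send $(y,z,i)$ to $(y,z,i+1)$ if $t=t_{i+1}$, and to zero otherwise. Let $r$ fix each $v_i$, let $x_2$ fix $v_0$, and let $b$ send $v_{i+1}$ to $v_i$; these three operators kill all other basis vectors. Define $x_1$ by (iv).

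Then $s_tv_i$ equals $v_{i+1}$ if $t=t_{i+1}$ and is zero otherwise, and all the relations hold. The operator $x_1$ kills a basis vector or raises its third coordinate $i$ by one, and it kills it whenever $t_{i+1}$ enters $q_0$. As the run is recurring, the module is admissible.

Conversely, take an admissible module, and let $F$ be the space of vectors fixed by $r$. By (iii), $F$ contains the image of $x_2$ and is stable under all $s_t$, and $s$ is injective on $F$. Given a non-zero $v\in F$, let $i\geq 0$ be maximal with $x_1^iv\ne0$. Then
\[
(s-x_1)x_1^iv=s\,x_1^iv\ne0.
\]
Expanding the left side, we find transitions $t_1,\dots,t_{i+1}$, the last of which enters $q_0$, such that $s_{t_{i+1}}\cdots s_{t_1}v$ is a non-zero vector of $F$.

Start from a non-zero $v$ in the image of $x_2$ and repeat this step. We obtain an infinite sequence $t_1,t_2,\dots$ that enters $q_0$ infinitely often and satisfies, for all $i$,
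\[
0\neq s_{t_i}\cdots s_{t_1}v=k_{t_i}\cdots k_{t_1}v',\qquad\text{where }v'=h_{t_i}\cdots h_{t_1}v.
\]
By (ii), $t_1$ leaves $q_0$ and consecutive transitions have matching states. By (i) and (ii), $J_1v'=J_2v'=0$. Hence $k_t$ sends $I_1^yI_2^zv'$ to zero if $t$ is not enabled at the counter values $(y,z)$, and otherwise updates the exponents as $t$ updates the counters. So all transitions of the sequence are enabled, and it is a recurring run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Theorem~\ref{thm:AH}, Lemma~\ref{lem:machine} and Theorem~\ref{thm:crit}.

For the second, take an implication as in Theorem~\ref{thm:Gur}. Let $P$ have as generators its variables and two new letters $x_1,x_2$. Its relations are $u_1=v_1,\dots,u_r=v_r$, together with $x_1=0$ and $x_2=u-v$.

If the implication holds in all semigroups, then $x_2$ vanishes on every $P$-module. By Lemma~\ref{lem:malcev}, $\HSP(\mathbf A'_P)$ is then not universal. If the implication fails in a finite semigroup, adjoin a unit to it. The monoid algebra over $\F$, with the variables acting by left multiplication, is a finite admissible $P$-module, so $\HSP(\mathbf A'_P)$ is finite-to-finite universal. An algorithm as in the statement would therefore contradict Theorem~\ref{thm:Gur}.
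\end{proof}

\section{Comments}
\label{sec:comments}

\newdot
The characterizations quoted in Section~\ref{sec:prel} ask that the variety contain certain algebras, or fail certain identities. It is decidable whether a given finite algebra belongs to $\HSP(\mathbf A)$, and whether a given identity holds there. So any criterion obtained by quantifying over finite algebras and identities, with decidable side conditions, is arithmetical. By Theorem~\ref{thm:main}, no such criterion describes the universal finitely generated varieties.

Weakening universality does not help. By Theorem~\ref{thm:crit}, it is equally hard to recognize whether $\HSP(\mathbf A)$ contains a full copy of $\Delta$, whether it represents all monoids, or whether it represents the single three-element monoid $O$.

\newdot
The finite members of a finitely generated Mal'cev variety need not reveal its universality. Let $P$ have the relations $x_1=0$, $x_3x_4=1$ and $x_2=1-x_4x_3$. The shift operators give an admissible module, but on a finite module a one-sided inverse is two-sided. Hence $\HSP(\mathbf A'_P)$ is universal, although none of its finite members has endomorphism monoid $O$.

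Even when $\HSP(\mathbf A)$ is finite-to-finite universal, no computable function of $\mathbf A$ bounds the size of its smallest member with endomorphism monoid $O$. Such a bound would decide which algebras $\mathbf A'_P$ generate a finite-to-finite universal variety.

\newdot
For a finite semigroup, the criterion of \cite{KS84} never holds, since the variety it generates is locally finite. For a finite bounded lattice $\mathbf A$, the criterion of \cite{GKS} and J\'onsson's lemma reduce the question to finding a simple lattice with more than two elements among the quotients of subalgebras of $\mathbf A$. The table below collects these cases and ours.

\begin{center}
\smallskip
\begin{tabular}{|l|l|}
\hline
The finite algebra $\mathbf A$ is & Universality of $\HSP(\mathbf A)$\\
\hline\hline
a semigroup & never holds\\
\hline
a bounded lattice & decidable\\
\hline
a Mal'cev algebra & undecidable\\
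\hline
arbitrary & $\Sigma^1_1$-hard\\
\hline
\end{tabular}
\smallskip
\end{center}

Our construction depends on affine sorts. It therefore leaves open the cases of finite unary algebras and of finite algebras generating congruence distributive varieties. We also do not know the exact complexity of the general problem, for which Theorem~\ref{thm:main} gives only a lower bound.

\end{document}
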